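\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remark1}{Remark 1}
\newtheorem*{remark2}{Remark 2}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{p\to p}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Sharp multivariate spectral multipliers\\ for symmetric contraction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=(L_1,\ldots,L_d)$ be a system of strongly commuting generators of symmetric contraction semigroups, and let $1<p<\infty$, $p\neq2$. Let $m$ be bounded and holomorphic in the polysector of the critical angle $\phi_p^*=\arcsin|2/p-1|$. We determine how smooth the boundary values of $m$ must be for $m(L)$ to be bounded on $L^p$ for every such system. If smoothness is measured in $L^q$, $1\le q\le\infty$, the threshold in each variable is
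$$\max\Big\{\frac1q,\ \frac12\Big(\Big|\frac1p-\frac12\Big|+\frac1q\Big)\Big\}.$$
For $q=2$ this is $1/2$; the best order known before, already for one operator, was $1$. We also prove that every generator $A$ satisfies $\|A^{iu}\|_{\pp}\le C_p\,e^{\phi_p^*|u|}$, which removes the polynomial factor from the estimate of Carbonaro and Dragi\v{c}evi\'c. The Laplacian with drift on the line shows that both results are optimal.
\end{abstract}

\section{Introduction}

\subsection{Motivation and informal overview}
For Fourier multipliers on the line, the smoothness needed in the theorems of H\"ormander and Marcinkiewicz is classical. If the dyadic pieces of the multiplier have $s$ derivatives in $L^q$, then $s>\max\{1/q,|1/p-1/2|\}$ gives boundedness on $L^p$, and this threshold cannot be lowered.

We ask the same question for all generators of symmetric contraction semigroups at once, and for commuting systems of them. In this generality the multiplier must be holomorphic in the sector of angle $\phi_p^*=\arcsin|2/p-1|$, and smoothness is measured on the boundary of that sector. The angle is known to be optimal. Our main result, Theorem \ref{thm:main}, gives the optimal threshold of smoothness for all $p$, $q$ and $d$. For a single operator it says, in particular, that boundary values which are H\"older continuous of exponent greater than $\frac12|1/p-1/2|$, uniformly under dilations, suffice. This is half of the Euclidean exponent.

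The factor $\frac12$ has the following origin. A multiplier that oscillates with frequency $n$ on a dyadic interval may vary independently on $n$ subintervals. We show that, on the critical ray, spectral intervals of relative length $n^{-1/2}$ decouple in $\ell^p$. Only the $\sqrt n$ subintervals inside one of them can interact.

\subsection{Summary of known results}
Stein \cite{St} proved a multiplier theorem valid for all symmetric Markov semigroups, and Cowling \cite{Co} obtained an $H^\infty$ functional calculus for all symmetric contraction semigroups. Meda \cite{Me} showed how bounds for the imaginary powers $A^{iu}$ lead to multiplier theorems. In the holomorphic form of his result \cite{GMMST,MMS}, the bound $\|A^{iu}\|_{\pp}\le C(1+|u|)^{\alpha}e^{\varphi|u|}$ gives a calculus in the sector of angle $\varphi$, with more than $\alpha+1$ boundary derivatives in $L^2$.

For the Ornstein--Uhlenbeck operator, $\phi_p^*$ is the optimal angle \cite{GMMST,HMM}. Mauceri, Meda and Sj\"ogren \cite{MMS} proved that its imaginary powers grow like $e^{\phi_p^*|u|}$, with a constant depending on the dimension. For arbitrary generators, Carbonaro and Dragi\v{c}evi\'c \cite{CD} proved
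\begin{equation}\label{eq:CD}
\|A^{iu}\|_{\pp}\le C_p(1+|u|)^{1/2}e^{\phi_p^*|u|},
\end{equation}
and hence a multiplier theorem of order $s>3/2$ in $L^2$. Building on work of Kriegler and Weis \cite{KW}, Haase and Pannasch \cite[Theorem 10.2]{HP} lowered the order to $s>1$. To our knowledge, this and \eqref{eq:CD} are the best universal results so far; see the account in \cite{He}, where the spaces $L^p(\ell^q)$ are treated.

For systems, Wr\'obel \cite[Theorem 2.1]{W1} proved a multivariate version of Meda's theorem. From it he deduced Marcinkiewicz type theorems of integer order greater than $\alpha_r+1$ in the $r$-th variable \cite[Theorems 3.1.1, 4.1.1, 6.1.1]{W1}; see also \cite{W2}. Combined with \eqref{eq:CD}, they require two derivatives in each variable for a general system.

\subsection{Setting}
We work in the setting of \cite{W1}. Let $(X,\nu)$ be a $\sigma$-finite measure space. By a \emph{generator} we mean a non-negative, self-adjoint, injective operator $A$ on $L^2(X,\nu)$ such that
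$$\|e^{-tA}f\|_p\le\|f\|_p,\qquad t>0,\quad 1\le p\le\infty,\quad f\in L^2\cap L^p.$$
The semigroup need not preserve positivity or real functions. A \emph{system} $L=(L_1,\ldots,L_d)$ consists of generators whose spectral projections commute. For a bounded Borel function $m$ on $\R_+^d$, the operator $m(L)$ is defined by the multivariate spectral theorem.

\subsection{Notation and terminology}
Except in Section \ref{sec:mixed}, we fix $p\in(1,\infty)\setminus\{2\}$ and write
$$\delta=|1/p-1/2|,\qquad \phi=\phi_p^*=\arcsin2\delta,\qquad\theta=\pi/2-\phi .$$
These numbers are the same for $p$ and $p'$. Constants may depend on $p,q,s,d$ and on fixed cut-off functions, but never on the operators or on $(X,\nu)$.

Let $S_\varphi=\{z\ne0\colon|\arg z|<\varphi\}$, $\mathbf S_\varphi=S_\varphi^d$ and $\one=(1,\ldots,1)$. The Fourier transform of a measure is $\hat\mu(x)=\int e^{-i\langle v,x\rangle}d\mu(v)$, and similarly for functions. For $s\in[0,\infty)^d$ and $1\le q\le\infty$ put
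$$\|F\|_{W^{s,q}}=\Big\|\prod_{r=1}^d(1-\partial_r^2)^{s_r/2}F\Big\|_{L^q(\R^d)} .$$
Fix an even $\eta\in C_c^\infty((-1,1))$ whose integer translates sum to one, and let $\eta_a(x)=\prod_r\eta(x_r-a_r)$. For $m\in H^\infty(\mathbf S_\phi)$ we use its boundary values to define
\begin{equation}\label{eq:norm}
\|m\|_{s,q}=\max_{\ve\in\{-1,1\}^d}\ \sup_{a\in\R^d}\big\|\eta_a(x)\,m(e^{x_1+i\ve_1\phi},\ldots,e^{x_d+i\ve_d\phi})\big\|_{W^{s,q}}.
\end{equation}
For $q=2$ and integer $s$, this is equivalent to the Marcinkiewicz norm used in \cite{W1}.

We quote three results, valid for $1<p<\infty$. Their constants are independent of the operators, as one sees by forming direct sums.
\begin{itemize}
\item[(A)] \cite{Co} If $\pi\delta<\varphi<\pi/2$, then $\|m(A)\|_{\pp}\le C\|m\|_{H^\infty(S_\varphi)}$ for every generator $A$.
\item[(B)] \cite[Theorem 2.2]{W1} For $k\in\mathbb N$ and $g_k(f)^2=\int_{\R_+^d}|\prod_r(t_rL_r)^ke^{-t_rL_r}f|^2\,\frac{dt}t$, we have $C^{-1}\|f\|_p\le\|g_k(f)\|_p\le C\|f\|_p$.
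\item[(C)] \cite{St} If $(P_t)$ is a symmetric Markov semigroup, then $\|\sup_t|P_tf|\|_p\le C\|f\|_p$.
\end{itemize}

\subsection{Outline of the paper}
In Section \ref{sec:main} we state the multiplier theorem and derive it from an estimate for averages of imaginary powers, Theorem \ref{thm:band}. That estimate is proved in Section \ref{sec:imag}. Section \ref{sec:drift} shows that the results are sharp. In Section \ref{sec:mixed} we treat systems whose imaginary powers have a prescribed growth, and replace the order $\alpha_r+1$ of \cite{W1} by $\alpha_r+1/2$.

\section{A sharp Marcinkiewicz type multiplier theorem}\label{sec:main}
Set
$$s(p,q)=\max\Big\{\frac1q,\ \frac12\Big(\delta+\frac1q\Big)\Big\}.$$
The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let $1\le q\le\infty$ and $s_r>s(p,q)$, $r=1,\ldots,d$. Then, for every system $L$ and every $m\in H^\infty(\mathbf S_\phi)$,
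$$\|m(L)\|_{\pp}\le C_{p,q,s,d}\,\|m\|_{s,q}.$$
\end{thm}
\begin{remark1}
We have $s(p,2)=1/2$ and $s(p,\infty)=\delta/2<1/4$. By Theorem \ref{thm:sharp}, the conclusion fails as soon as one $s_r$ is smaller than $s(p,q)$.
\end{remark1}
\begin{remark2}
We do not decide the borderline case $s_r=s(p,q)$. There the proof gives only a sufficient condition of Besov type, namely the summability in $k$ of the right hand side of \eqref{eq:piece}.
\end{remark2}

The key ingredient concerns a single operator.

\begin{thm}\label{thm:band}
Let $A$ be a generator, let $u\ge1$, and let $\mu$ be a complex measure supported in $[u,u+\sqrt u]$. Then
\begin{equation}\label{eq:band}
\Big\|\int e^{-\phi v}A^{\pm iv}\,d\mu(v)\Big\|_{\pp}\le C_p\|\hat\mu\|_\infty .
\end{equation}
In particular,
\begin{equation}\label{eq:imag}
\|A^{iu}\|_{\pp}\le C_p\,e^{\phi|u|},\qquad u\in\R .
\end{equation}
\end{thm}
\begin{remark1}
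The operator in \eqref{eq:band} has the symbol $\hat\mu(\mp\log z-i\phi)$. If $\supp\mu\subset[-K,K]$, then $|\hat\mu(x+iy)|\le e^{K|y|}\|\hat\mu\|_\infty$. So for such $\mu$ the bound \eqref{eq:band}, with a constant depending on $K$, follows from (A). This covers $|u|\le1$ in \eqref{eq:imag}.
\end{remark1}
\begin{remark2}
Multiplying $\mu$ by a translate of a dilate of a fixed bump function increases $\|\hat\mu\|_\infty$ by at most a constant factor. Using a partition of unity and Remark 1, we see that \eqref{eq:band} also holds, with a constant depending on $p$ and $K$, if for some $n\ge1$ the measure $\mu$ is supported in an interval of length $K\sqrt n$ contained in $[n/K-K,\infty)$.
\end{remark2}

For the rest of this section we assume Theorem \ref{thm:band}. Given $\ve\in\{-1,1\}^d$, consider the group
$$V_v=\prod_{r=1}^de^{-\phi v_r}L_r^{i\ve_rv_r},\qquad v\in\R^d.$$
Its adjoint has the same form, with $-\ve$ in place of $\ve$. For $n_1,\ldots,n_d\ge1$ we write $N=\prod_r\sqrt{n_r}$.

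\begin{lem}\label{lem:square}
Let $B=\prod_r[u_r,u_r+\sqrt{n_r}]$ with $u_r\ge n_r/8$. Then
$$\Big\|\Big(\frac1N\int_B|V_vf|^2\,dv\Big)^{1/2}\Big\|_p\le C\|f\|_p,\qquad f\in L^2\cap L^p .$$
\end{lem}
\begin{proof}
Take $\chi\in C_c^\infty((-1,2))$ equal to $1$ on $[0,1]$. For $j\in\Z$ let
$$T_{r,j}=\int\chi(y)e^{2\pi ijy/3}\,\big[e^{-\phi v}L_r^{i\ve_rv}\big]_{v=u_r+\sqrt{n_r}y}\,dy .$$
A finite sum $\sum_j\pm T_{r,j}$ is an operator as in \eqref{eq:band}, with
$$|\hat\mu(x)|\le\sum_j|\hat\chi(\sqrt{n_r}x-2\pi j/3)|\le C.$$
By Remark 2 with $K=16$, these sums are uniformly bounded on $L^p$. Khintchine's inequality in $d$ parameters gives
$$\Big\|\Big(\sum_{j\in\Z^d}|T_{1,j_1}\cdots T_{d,j_d}f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p.$$
Now apply Parseval's formula on $(-1,2)^d$.
\end{proof}

The next lemma uses the averaging device of the transference method; cf.\ \cite{Ha1}. We write $\ve x=(\ve_1x_1,\ldots,\ve_dx_d)$. A bounded function with compact spectrum is identified with its entire extension.

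\begin{lem}\label{lem:piece}
Let $p>2$, and let $F\in L^\infty(\R^d)$ satisfy $\supp\hat F\subset\prod_r[(n_r-5)/2,2n_r]$. Put $Q=\prod_r[0,n_r^{-1/2}]$. Then
$$\|F(\ve\log L+i\phi\one)\|_{\pp}\le CN^{2\delta}\sup_{a\in\R^d}\|F\|_{L^{1/\delta}(a+Q)} .$$
\end{lem}
\begin{proof}
Multiply $F$ by $\gamma(\epsilon\,\cdot)$, where $\hat\gamma\in C_c^\infty$ and $\gamma(0)=1$, and let $\epsilon\to0$ at the end. We may thus assume that $F$ is a Schwartz function with $\supp\hat F\subset\prod_r[n_r/2-3,2n_r+1]$. The operator in question is then $T=(2\pi)^{-d}\int\hat F(v)V_v\,dv$.

Let $I=\prod_r[n_r/4-3,2n_r+1]$ and $I'=\prod_r[n_r/8,n_r/4]$. Then $\supp\hat F-I'\subset I$, and $|I|$ and $|I'|$ are comparable to $N^2$. For $f\in L^2\cap L^p$, $g\in L^2\cap L^{p'}$ and $x\in X$ set
$$G_1(v)=\chi_I(v)\,V_vf(x),\qquad G_2(v)=\chi_{I'}(v)\,\overline{V_v^*g(x)} .$$
The group property gives
\begin{equation}\label{eq:bilinear}
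(2\pi)^d|I'|\,\langle Tf,g\rangle=\int_{I'}\int_I\hat F(v+v')\langle V_vf,V_{v'}^*g\rangle\,dv\,dv'
=\int_X\int_{\R^d}F\,\hat G_1\hat G_2\,dy\,d\nu .
\end{equation}

We need the Hausdorff--Young inequality for amalgams \cite{Ho}. Tile $\R^d$ by translates $Q_a$ of $Q$, and also by translates $B_b$ of the box $\prod_r[n_r/8,n_r/8+\sqrt{n_r}]$. Then
\begin{equation}\label{eq:HY}
\Big(\sum_a\|\hat G\|_{L^p(Q_a)}^2\Big)^{1/2}\le CN^{1/p'}\Big(\sum_b\Big(\frac1N\int_{B_b}|G|^2\Big)^{p'/2}\Big)^{1/p'} .
\end{equation}
Indeed, after scaling all boxes are unit cubes. The case $p=2$ is Plancherel's formula. The case $p=\infty$ reduces to $G$ supported in one cube, and then follows from the Sobolev embedding. The remaining cases follow by interpolation.

Since $\delta+1/2+1/p=1$, the inner integral on the right of \eqref{eq:bilinear} is at most
$$C\sup_a\|F\|_{L^{1/\delta}(Q_a)}\ \|G_1\|_{L^2(\R^d)}\ \Big(\sum_a\|\hat G_2\|_{L^p(Q_a)}^2\Big)^{1/2}.$$
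By \eqref{eq:imag} and Minkowski's inequality, the second factor has $L^p(X)$ norm at most $CN\|f\|_p$. The box $I'$ is covered by at most $CN$ boxes $B_b$ to which Lemma \ref{lem:square} applies, with the exponent $p'$. By \eqref{eq:HY}, the third factor therefore has $L^{p'}(X)$ norm at most $CN^{2/p'}\|g\|_{p'}$. The lemma follows because $-2+1+2/p'=2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By duality we may take $p>2$. The function $\tilde m(x)=m(e^{x_1},\ldots,e^{x_d})$ is bounded and holomorphic for $|\Ima x_r|<\phi$. Let $1=\sum_{k\in\Z}\beta_k$ be a standard dyadic partition of unity on $\R$, with $\beta_{-k}(v)=\beta_k(-v)$, $\supp\beta_0\subset[-2,2]$, and $\supp\beta_k\subset[2^{k-1},2^{k+1}]$ for $k\ge1$. For $k\in\Z^d$ let $\tilde m_k=\prod_r\beta_{k_r}(D_r)\tilde m$, where $D_r=-i\partial_r$. All derivatives of $\tilde m$ are bounded on $\R^d$, so $\sum_k\tilde m_k=\tilde m$ uniformly there.

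Fix $k$. Put $n_r=2^{|k_r|}$, and let $\ve_r=1$ if $k_r\ge0$ and $\ve_r=-1$ otherwise. Define
$$F_k(x)=\tilde m_k(\ve(x-i\phi\one)),\qquad G(x)=\tilde m(\ve(x-i\phi\one)).$$
By Cauchy's theorem, $F_k=\prod_r\beta_{|k_r|}(D_r)G$. Moreover, $\tilde m_k(\log L)=F_k(\ve\log L+i\phi\one)$.

Write $\|F\|_{[q]}=\sup_a\|F\|_{L^q(a+[0,1]^d)}$. If $q\ge1/\delta$, H\"older's inequality gives
$$\|F_k\|_{L^{1/\delta}(a+Q)}\le N^{1/q-\delta}\|F_k\|_{[q]}.$$
If $q<1/\delta$, the local Bernstein inequality gives $\|F_k\|_{[1/\delta]}\le CN^{2/q-2\delta}\|F_k\|_{[q]}$. In both cases Lemma \ref{lem:piece} yields
\begin{equation}\label{eq:piece}
\|\tilde m_k(\log L)\|_{\pp}\le C\prod_rn_r^{s(p,q)}\,\|F_k\|_{[q]} .
\end{equation}

It remains to check that $\|F_k\|_{[q]}\le C\prod_rn_r^{-s_r}\|m\|_{s,q}$, since then \eqref{eq:piece} is summable in $k$. By translation invariance it is enough to consider the cube $[0,1]^d$. Write $G=\sum_{a\in\Z^d}\eta_aG$. The restriction of $\prod_r\beta_{|k_r|}(D_r)(\eta_aG)$ to the cube arises from $\prod_r(1-\partial_r^2)^{s_r/2}(\eta_aG)$ by applying, in the $r$-th variable, the operator
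$$\chi_{[0,1]}\,\beta_{|k_r|}(D_r)\,\chi_{E_r}\,(1-\partial_r^2)^{-s_r/2}.$$
Here $E_r=\R$ if $|a_r|\le3$, and $E_r=[a_r-1,a_r+1]$ otherwise. The $L^q$ norm of this operator is at most $Cn_r^{-s_r}(1+|a_r|)^{-2}$. Summing over $a$ finishes the proof.
\end{proof}

\section{$L^p$ bounds of the imaginary powers}\label{sec:imag}
Here we prove Theorem \ref{thm:band}. We first reduce it to matrices. Then we prove a decoupling inequality and use it to obtain \eqref{eq:band} on one dyadic piece of the spectrum. Finally we sum the pieces without loss.

The adjoint, and the passage from $A$ to the generator $f\mapsto\overline{A\bar f}$, allow us to change $p$ to $p'$ and to change the sign in \eqref{eq:band}. So it suffices to estimate
$$V_\mu=\int e^{-\phi v}A^{-iv}\,d\mu(v)=\hat\mu(\log A-i\phi)$$
for $p>2$.

\subsection{Reduction to finite spaces}
This step is standard; cf.\ \cite{CD,Ha2}. Let $m$ be bounded and continuous on $\R_+$. For $\epsilon>0$ put $A_\epsilon=\epsilon^{-1}(I-e^{-\epsilon A})+\epsilon I$. Then $m(A_\epsilon)\to m(A)$ strongly in $L^2$ as $\epsilon\to0$.

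Let $E$ be the averaging projection associated with a finite family of disjoint sets of finite positive measure. As the family is refined and enlarged, the operators $A_{\epsilon,E}=\epsilon^{-1}(I-Ee^{-\epsilon A}E)+\epsilon I$ tend strongly to $A_\epsilon$. Their spectra lie in a fixed compact subset of $\R_+$, so $m(A_{\epsilon,E})\to m(A_\epsilon)$ strongly. The range of $E$ reduces $A_{\epsilon,E}$, and the restriction is a generator on a finite measure space. Testing on simple functions, we see that a uniform bound for $\|m(A)\|_{\pp}$ on finite spaces implies the same bound in general.

From now on $X$ is finite and $Af(x)=\sum_ya(x,y)f(y)$. Contractivity on $L^\infty$ gives $a(x,x)\ge\sum_{y\ne x}|a(x,y)|$. Hence, also for Hilbert space valued $f$ and $g$,
\begin{equation}\label{eq:form}
\begin{split}
\langle Af,g\rangle&=\sum_xk_0(x)\langle f(x),g(x)\rangle\\
&\quad+\frac12\sum_{x\ne y}k(x,y)\big\langle f(x)-\zeta_{xy}f(y),\,g(x)-\zeta_{xy}g(y)\big\rangle,
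\end{split}
\end{equation}
where $k_0\ge0$, $k$ is symmetric and non-negative, $|\zeta_{xy}|=1$, and $\zeta_{yx}=\overline{\zeta_{xy}}$. Replacing $k_0$ by $0$ and $\zeta$ by $1$ gives an operator $\tilde A$ for which $P_t=e^{-t\tilde A}$ is a symmetric Markov semigroup. Comparing the power series of $e^{t(cI-A)}$ and $e^{t(cI-\tilde A)}$ for large $c$, we see that the matrix entries satisfy
\begin{equation}\label{eq:dom}
|e^{-tA}(x,y)|\le P_t(x,y).
\end{equation}

\subsection{A decoupling inequality}
In this subsection $p$ may lie on either side of $2$. Fix $n\ge1$ and set
$$\omega=e^{\pm i\theta}+1/n,\qquad W_t=e^{-t\omega A}.$$
All constants below are independent of $n$. Let $|\cdot|$ denote the norm of $\ell^2=\ell^2(\Z)$. For $a\in\ell^2$ define
$$Ja=|a|^{p-2}a,\qquad(\Psi a)_j=|a|^{p-4}\,a_j\sum_l\sgn(j-l)|a_l|^2,$$
with $J0=\Psi0=0$. Then $|\Psi a|\le|a|^{p-1}$ and $\Psi(\la a)=\la|\la|^{p-2}\Psi a$ for $\la\in\mathbb C\setminus\{0\}$. Antisymmetry gives $\langle a,\Psi a\rangle=0$. For unit vectors, $|\Psi a-\Psi a'|\le3|a-a'|$.

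The first part of the next lemma is the known two-point inequality behind the optimal angle of analyticity \cite{LP,Kr,Ha2,HKV}. The second part quantifies it.

\begin{lem}\label{lem:two}
For $a,b\in\ell^2$ we have $\Real\omega\langle a-b,Ja-Jb\rangle\ge0$. If $p<2$, then
$$\Real\omega\langle a-b,Ja-Jb\rangle\ge c_p\,n^{-1/2}\,|\langle a-b,\Psi a-\Psi b\rangle| .$$
\end{lem}
\begin{proof}
The case $b=0$ is clear. By symmetry and homogeneity, assume $|a|=1\ge|b|=\beta>0$. Write $b=\la e$, where $|e|=1$, $\xi=\langle a,e\rangle\in[0,1]$ and $\la=\beta e^{i\alpha}$. Put $\Delta=|a-e|$, so that $\Delta^2=2(1-\xi)$. Then
$$Z:=\langle a-b,Ja-Jb\rangle=1+\beta^p-\xi(\beta e^{i\alpha}+\beta^{p-1}e^{-i\alpha}).$$

Recall that $\cos\theta=|1-2/p|$. The inequality $\sinh(t\cos\theta)\le\cos\theta\sinh t$, with $e^{-t}=\beta^{p/2}$, says that $|\beta-\beta^{p-1}|\le(1-\beta^p)\cos\theta$. Therefore
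$$|\beta e^{\pm i\theta}+\beta^{p-1}e^{\mp i\theta}|^2=(\beta-\beta^{p-1})^2+4\beta^p\cos^2\theta\le(1+\beta^p)^2\cos^2\theta,$$
and so
\begin{equation}\label{eq:angular}
\Real(e^{\pm i\theta}Z)\ge(1-\xi)(1+\beta^p)\cos\theta\ge\tfrac12\Delta^2\cos\theta .
\end{equation}
Adding the two signs gives $\Real Z\ge0$. This proves the first assertion.

Let $p<2$. Since $|a-b|^2=(1-\beta)^2+2\beta(1-\xi\cos\alpha)$, we have
$$\Real Z=(1-\beta)(1-\beta^{p-1})+(\beta+\beta^{p-1})(1-\xi\cos\alpha)\ge(p-1)|a-b|^2 .$$
Together with \eqref{eq:angular}, this gives $\Real(\omega Z)\ge c\,n^{-1/2}\Delta\,|a-b|$.

On the other hand, $\langle a,\Psi a\rangle=\langle e,\Psi b\rangle=0$ implies
$$\langle a-b,\Psi a-\Psi b\rangle=-\langle a-e,\Psi b-\bar\la\Psi a\rangle .$$
The distance from $a$ to the line $\mathbb Ce$ is $\sqrt{1-\xi^2}\ge\Delta/\sqrt2$. Thus $\Delta\le\sqrt2\,|a-b|$ and $|1-\la|=|e-b|\le3|a-b|$. Since $0\le\beta^{p-1}-\beta\le1-\beta\le|1-\la|$, we get
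$$|\Psi b-\bar\la\Psi a|\le|\la\beta^{p-2}-1|+|\Psi e-\Psi a|+|1-\la|\le3|1-\la|+3\Delta\le14|a-b| .$$
Hence $|\langle a-b,\Psi a-\Psi b\rangle|\le14\Delta|a-b|$, and the lemma follows.
\end{proof}

For $f\colon X\to\ell^2$ and $F=W_tf$, formula \eqref{eq:form} and Lemma \ref{lem:two} give
$$-\frac1p\frac d{dt}\|W_tf\|^p_{L^p(\ell^2)}=\Real\omega\langle AF,JF\rangle\ge0 .$$
So $W_t$ is a contraction on Hilbert space valued $L^p$. If $p<2$, we obtain in addition
\begin{equation}\label{eq:dissip}
-\frac d{dt}\|W_tf\|^p_{L^p(\ell^2)}\ge c\,n^{-1/2}\,|\langle AF,\Psi F\rangle| .
\end{equation}

\begin{pro}\label{pro:dec}
Let $\chi\in C^1(\R)$ vanish outside $(0,1)$. For $T>0$ and $h=T/\sqrt n$ put
$$\Pi_j=\int_0^1\chi(s)e^{2\pi ijs}\,W_{2T+hs}\,ds,\qquad j\in\Z.$$
Then $\sum_j\|\Pi_jg\|_p^p\le C_{p,\chi}\|g\|_p^p$.
\end{pro}
\begin{proof}
Let
$$\Sigma_h(g)=\Big\|\Big(\int_0^1|W_{hs}g|^2\,ds\Big)^{1/2}\Big\|_p .$$
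For $p>2$ the proposition follows from $\ell^2\subset\ell^p$, Parseval's formula, and the bound $\Sigma_h(g)\le\|g\|_p$ given by Minkowski's inequality. So let $p<2$.

We first prove that the functions $f_j=\int_0^1\chi(s)e^{2\pi ijs}W_{hs}g\,ds$ satisfy
\begin{equation}\label{eq:step}
\Big(\sum_j\|W_Tf_j\|_p^p\Big)^{1/p}\le C_\chi\,\Sigma_h(g).
\end{equation}
Define $\tilde f_j$ like $f_j$, with $\chi'$ in place of $\chi$. Integration by parts and Parseval's formula give
$$h\omega Af_j=2\pi ij\,f_j+\tilde f_j,\qquad\|f\|_{L^p(\ell^2)}+\|\tilde f\|_{L^p(\ell^2)}\le C\Sigma_h(g).$$
By \eqref{eq:dissip}, there is $t\in[0,T]$ such that $F=W_tf$ satisfies
$$h\,|\langle AF,\Psi F\rangle|\le C\frac{h\sqrt n}T\|f\|^p_{L^p(\ell^2)}\le C\Sigma_h(g)^p.$$
For $a\ne0$ put $\mathcal I(a)=|a|^{-4}\sum_{j,l}|j-l|\,|a_j|^2|a_l|^2$, and let $\mathcal I(0)=0$. Symmetrizing in $j$ and $l$, we find $\langle(ja_j)_j,\Psi a\rangle=\frac12|a|^p\mathcal I(a)$. Consequently
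$$h\omega\langle AF,\Psi F\rangle=\pi i\int_X|F|^p\,\mathcal I(F)\,d\nu+\langle W_t\tilde f,\Psi F\rangle ,$$
and hence $\int_X|F|^p\mathcal I(F)\,d\nu\le C\Sigma_h(g)^p$.

If $|a|=1$, there is an $l$ with $\sum_j|j-l||a_j|^2\le\mathcal I(a)$. Since $p/(2-p)>1$, H\"older's inequality gives
$$\sum_j|a_j|^p\le(1+\mathcal I(a))^{p/2}\Big(\sum_j(1+|j-l|)^{-p/(2-p)}\Big)^{1-p/2}\le C(1+\mathcal I(a)).$$
Thus $\sum_j\|F_j\|_p^p\le C\Sigma_h(g)^p$. Applying the contraction $W_{T-t}$ to each $F_j$ proves \eqref{eq:step}.

Now let
$$\mathcal K=\sup\big\{\Sigma_{T/\sqrt n}(W_Tg)\colon T>0,\ \|g\|_p\le1\big\}.$$
This is finite because $X$ is finite. Applying \eqref{eq:step} to $W_Tg$ gives
\begin{equation}\label{eq:K}
\|(\Pi_jg)_j\|_{L^p(\ell^p)}\le C_\chi\mathcal K\,\|g\|_p.
\end{equation}
It remains to bound $\mathcal K$. Take a fixed $\chi$ equal to $1$ on $[1/3,2/3]$, and let $\|g\|_p\le1$. Clearly $\|(\Pi_jg)_j\|_{L^p(\ell^\infty)}\le C$. By \eqref{eq:K} and H\"older's inequality, $\|(\Pi_jg)_j\|_{L^p(\ell^2)}\le C\mathcal K^{p/2}$. By Parseval's formula,
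$$\Sigma_{h/3}(W_{2T+h/3}\,g)\le C\mathcal K^{p/2}.$$
Contractivity on $L^p(L^2(0,1))$ shows that $\Sigma_h(W_tg)\le\Sigma_h(g)$. Splitting $[0,1]$ into $k$ equal parts, we also get $\Sigma_{kh}(g)\le\sqrt k\,\Sigma_h(g)$ for $k\in\mathbb N$. Since $2T+h/3\le3T$, it follows that $\Sigma_{3h}(W_{3T}g)\le C\mathcal K^{p/2}$. Taking the supremum over $T$ and $g$ gives $\mathcal K\le C\mathcal K^{p/2}$. As $p<2$, this implies $\mathcal K\le C$.
\end{proof}

\subsection{One dyadic piece of the spectrum}
Let $\omega=e^{i\theta}+1/n$. For a smooth function $b$ supported in $[2,8]$ and $T>0$, put
$$R_T[b]=\sqrt n\int_0^\infty t^{in-1}\,b(t/T)\,W_t\,dt,\qquad\|b\|_{(k)}=\max_{l\le k}n^{-l/2}\|b^{(l)}\|_\infty .$$

\begin{lem}\label{lem:chirp}
We have $\|R_T[b]\|_{\pp}\le C\|b\|_{(2)}$.
\end{lem}
\begin{proof}
Replacing $A$ by $TA$, we may assume $T=1$. We also assume $\|b\|_{(2)}=1$. Let $h=1/(4\sqrt n)$. Choose a smooth $\chi$ that is positive on $(0,1/2)$ and vanishes elsewhere, and let $\Pi_j$ be the operators of Proposition \ref{pro:dec} with parameter $1/4$. Then
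$$\Pi_j^2=\int_0^1(\chi*\chi)(s)\,e^{2\pi ijs}\,W_{1+hs}\,ds,$$
and $\chi*\chi>0$ on $(0,1)$. Take $\rho\in C_c^\infty((0,1))$ with $\sum_l\rho(\cdot-l/2)=1$, and set $t_l=lh/2$. We have
$$R_1[b]=\frac14\sum_l\int_0^1(t_l+hs)^{in-1}\,b(t_l+hs)\,\rho(s)\,W_{t_l+hs}\,ds,$$
where only $t_l\in[1,8]$ contribute.

Put $\xi_l=nh/t_l$. Since $nh^2=1/16$, the $\xi_l$ are uniformly separated, and the functions $(t_l+hs)^{in}e^{-i\xi_ls}$ and $b(t_l+hs)$ are bounded in $C^2([0,1])$. Expanding in a Fourier series, we obtain
$$\frac14(t_l+hs)^{in-1}b(t_l+hs)\rho(s)=(\chi*\chi)(s)\sum_jc_{l,j}\,e^{2\pi ijs},\qquad|c_{l,j}|\le\frac C{(1+|\xi_l-2\pi j|)^{2}} .$$
Thus $R_1[b]=\sum_{l,j}c_{l,j}\Pi_jW_{t_l-1}\Pi_j$ and $\sup_j\sum_l|c_{l,j}|\le C$. It follows that
$$|\langle R_1[b]f,g\rangle|\le C\sum_j\|\Pi_jf\|_p\,\|\Pi_j^*g\|_{p'}.$$
The adjoint $\Pi_j^*$ equals $\Pi_{-j}$ formed with $\bar\omega$. H\"older's inequality and Proposition \ref{pro:dec}, for $p$ and for $p'$, complete the proof.
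\end{proof}

As in \cite{CD}, we now represent the imaginary powers by integrating the semigroup along a ray at angular distance $O(1/n)$ from the critical one.

\begin{pro}\label{pro:local}
If $n\ge1$ and $\supp\mu\subset[n,n+\sqrt n]$, then $\|V_\mu\,tAe^{-tA}\|_{\pp}\le C\|\hat\mu\|_\infty$ for all $t>0$.
\end{pro}
\begin{proof}
Replacing $A$ by $tA$ and $d\mu(v)$ by $t^{iv}d\mu(v)$, we may assume $t=1$. Let $\|\hat\mu\|_\infty=1$. Euler's integral gives
$$e^{-\phi v}A^{-iv}=c(v)\int_0^\infty t^{iv}\,\omega AW_t\,dt,\qquad c(v)=\frac{e^{-\phi v}\omega^{iv}}{\Gamma(1+iv)} .$$
Therefore
\begin{equation}\label{eq:rep}
V_\mu=\frac1{\sqrt n}\int_0^\infty t^{in}\,\Phi(\log t)\,\omega AW_t\,dt,\qquad\Phi(x)=\sqrt n\int c(v)e^{i(v-n)x}\,d\mu(v).
\end{equation}

We claim that $\|\Phi^{(k)}\|_\infty\le C_kn^{k/2}$. Recall that $|\Gamma(1+iv)|^2=\pi v/\sinh\pi v$, and note that $\phi+\arg\omega=\pi/2+O(1/n)$. Hence, for $v\in[n-\sqrt n/2,n+2\sqrt n]$,
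$$|c(v)|\le Cn^{-1/2},\qquad\Real(\log c)'(v)=O(1/n),\qquad(\log c)''(v)=O(1/n),$$
the last estimate by Stirling's formula. With $\tau=\Ima(\log c)'(n)$, the $k$-th derivative of $\sqrt n\,c(v)e^{-i\tau v}$ is $O(n^{-k/2})$ on this interval, for $k\le2$. On $\supp\mu$, this function therefore agrees with some $\hat\kappa$, where $\|\kappa\|_{L^1}\le C$. So
$$|\Phi(x)|=\Big|\int\kappa(y)\hat\mu(y-x-\tau)\,dy\Big|\le C.$$
The spectrum of $\Phi$ lies in $[0,\sqrt n]$, and the claim follows from Bernstein's inequality.

Insert into \eqref{eq:rep} a smooth partition of unity $\sum_{T\in2^\Z}\rho_1(t/T)=1$ with $\supp\rho_1\subset[2,8]$. We get
$$V_\mu=\sum_{T\in2^\Z}\frac Tn\,\omega A\,R_T[b_T],\qquad b_T(t)=t\rho_1(t)\Phi(\log(tT)),\qquad\|b_T\|_{(4)}\le C .$$
Integration by parts gives
$$\omega AR_T[b]=\frac nTR_T[\mathcal Db],\qquad\mathcal Db(t)=\frac1n\Big(\frac{in-1}tb(t)+b'(t)\Big),\qquad\|\mathcal Db\|_{(k)}\le C\|b\|_{(k+1)}.$$
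So the $T$-th term of $V_\mu Ae^{-A}$ can be written in two ways:
$$\frac Tn\,\omega\,R_T[b_T]\,A^2e^{-A}=\frac n{T\omega}\,R_T[\mathcal D^2b_T]\,e^{-A}.$$
By Lemma \ref{lem:chirp} and (A), its norm is at most $C\min\{T/n,n/T\}$. Summing over $T$ finishes the proof.
\end{proof}

\subsection{Summing the dyadic pieces}
Let $p>2$ and
$$\|f\|_*=\Big(\int_0^\infty\|(tA)^2e^{-2tA}f\|_p^p\,\frac{dt}t\Big)^{1/p}.$$
We pass from this norm to the $L^p$ norm by an inequality of Doeblin--Fortet (Lasota--Yorke) type. Its point is that the first constant does not depend on $M$.

\begin{pro}\label{pro:DF}
There is $C_0=C_0(p)$ such that, for every $M\ge1$,
$$\|A^{-iM}f\|_p\le C_0\|f\|_p+C_{p,M}\|f\|_* .$$
\end{pro}
\begin{proof}
Write $L^p(L^\gamma)=L^p(X;L^\gamma(\R_+,dt/t))$. Put $f_t=(tA)^2e^{-2tA}f$ and $\psi(z)=z^{1-iM}(1+z)^{-2}$. Then $\|f_t\|_{L^p(L^p)}=\|f\|_*$, and $\|f_t\|_{L^p(L^2)}\le C\|f\|_p$ by (B).

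Let $\psi_0(z)=z^3e^{-3z}(1+z)^{-2}$. The integral $\int_0^\infty\psi_0(t\la)\,t\la e^{-t\la}\,dt/t$ is a positive constant. Moreover, $|\psi_0(tA)A^{-iM}f|=|e^{-tA}\psi(tA)f_t|$. Duality and (B) for $p'$ thus give
$$\|A^{-iM}f\|_p\le C\|e^{-tA}\psi(tA)f_t\|_{L^p(L^2)},$$
with $C$ independent of $M$. Let $\alpha=(p/2)'$. By duality in $L^{p/2}$ and \eqref{eq:dom}, there is $w\ge0$ with $\|w\|_\alpha=1$ such that
\begin{equation}\label{eq:weight}
\|A^{-iM}f\|_p\le C\|\sigma_t\,\psi(tA)f_t\|_{L^2(L^2)},\qquad\sigma_t=(P_tw)^{1/2}.
\end{equation}

We commute $\sigma_t$ with $\psi(tA)$. Since $|\psi|\le1$ on $\R_+$, the spectral theorem and (C) give
\begin{equation}\label{eq:mainterm}
\|\psi(tA)(\sigma_tf_t)\|_{L^2(L^2)}^2\le\big\|\sup_tP_tw\big\|_\alpha\,\|f_t\|^2_{L^p(L^2)}\le C\|f\|_p^2,
\end{equation}
again uniformly in $M$.

To treat the commutator, invert the Laplace transform along $\partial S_{3\pi/4}$. This gives
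$$\psi(\la)=\int_0^\infty\kappa(s)e^{-s\la}\,ds,\qquad|\kappa(s)|\le C_M\min\{s^{-1/2},s^{-2}\}.$$
By \eqref{eq:dom}, Schwarz's inequality, the bound $|\sigma_t(x)-\sigma_t(y)|^2\le|P_tw(x)-P_tw(y)|$, and the symmetry of $P_{st}$,
$$\|[\sigma_t,e^{-stA}]f_t\|_2^2\le\int_X|f_t|^2\,D_{s,t}w\,d\nu,$$
where
$$D_{s,t}w(x)=\sum_yP_{st}(x,y)\,|P_tw(x)-P_tw(y)| .$$

For any function $w$ we have $D_{s,t}w\le2\sup_tP_t|w|$. By (C), $w\mapsto(D_{s,t}w)_t$ is bounded from $L^{\alpha_0}$ to $L^{\alpha_0}(L^\infty)$ for every $1<\alpha_0<\infty$. Also,
$$\int_0^\infty\|D_{s,t}w\|_2^2\,\frac{dt}t\le2\int_0^\infty\langle(I-P_{st})P_tw,P_tw\rangle\,\frac{dt}t
\le2s\int_0^\infty\langle\tilde Ae^{-2t\tilde A}w,w\rangle\,dt\le s\|w\|_2^2 .$$
Linearize the absolute values and interpolate. For all sufficiently large finite $\gamma$ we obtain
$$\|D_{s,t}w\|_{L^\alpha(L^\gamma)}\le C(1+s)^{1/2}\|w\|_\alpha .$$
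Fix such a $\gamma$ with $2<2\gamma'<p$. By H\"older's inequality, for some $\vartheta\in(0,1)$,
$$\|[\sigma_t,e^{-stA}]f_t\|_{L^2(L^2)}\le C(1+s)^{1/4}\|f_t\|_{L^p(L^{2\gamma'})}\le C(1+s)^{1/4}\|f\|_p^{1-\vartheta}\|f\|_*^\vartheta .$$
Integrating against $|\kappa(s)|\,ds$ and using Young's inequality, we arrive at
$$\|[\sigma_t,\psi(tA)]f_t\|_{L^2(L^2)}\le\|f\|_p+C_M\|f\|_* .$$
Together with \eqref{eq:weight} and \eqref{eq:mainterm}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Let $p>2$ and let $X$ be finite. Differentiating $|tAe^{-tA}f|^2$ in $t$ shows that $\sup_t|tAe^{-tA}f|\le C(g_1(f)+g_2(f))$. Hence, by (B),
$$\int_0^\infty\|tAe^{-tA}f\|_p^p\,\frac{dt}t\le C\int_X(g_1(f)+g_2(f))^{p-2}g_1(f)^2\,d\nu\le C\|f\|_p^p .$$
Call $\mu$ \emph{admissible} if it is supported in $[u,u+\sqrt u]$ for some $u\ge1$. For admissible $\mu$, Proposition \ref{pro:local} now gives
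\begin{equation}\label{eq:star}
\|V_\mu f\|_*\le C\|\hat\mu\|_\infty\|f\|_p .
\end{equation}

Let $\mathcal N$ be the supremum of $\|V_\mu\|_{\pp}$ over admissible $\mu$ with $\|\hat\mu\|_\infty\le1$. For such $\mu$ the maximum principle gives $|\hat\mu|\le1$ in the lower half-plane. So $\|V_\mu\|_{2\to2}\le1$, and $\mathcal N<\infty$ because $X$ is finite.

Fix $M\ge1$, and let $\supp\mu\subset[u,u+\sqrt u]$ and $\|\hat\mu\|_\infty\le1$. If $u\le2M$, then $\|V_\mu\|_{\pp}\le C_M$ by Remark 1 after Theorem \ref{thm:band}. If $u>2M$, translate $\mu$ by $-M$, and split the result by a smooth partition of unity at scale $\sqrt{u-M}$. We obtain at most six admissible measures $\mu_j$ such that
$$V_\mu=e^{-\phi M}A^{-iM}\sum_jV_{\mu_j},\qquad\|\hat\mu_j\|_\infty\le K_0,$$
where $K_0$ is an absolute constant. Proposition \ref{pro:DF} and \eqref{eq:star} give
$$\mathcal N\le6K_0C_0\,e^{-\phi M}\mathcal N+C_{p,M}.$$
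Choose $M=M(p)$ so that $6K_0C_0e^{-\phi M}\le1/2$. Then $\mathcal N\le C_p$, which is \eqref{eq:band}. Point masses give \eqref{eq:imag}.
\end{proof}

\section{Sharpness: the Laplacian with drift}\label{sec:drift}
Let $A=-\partial^2-2\partial$ on $L^2(\R,e^{2x}dx)$. This operator is associated with the Dirichlet form $\int|f'|^2e^{2x}dx$ and has spectrum $[1,\infty)$, so it is a generator. Multipliers of operators with drift were studied in \cite{HMM2}.

\begin{thm}\label{thm:sharp}
For this operator, $\|A^{iu}\|_{\pp}\ge e^{\phi|u|}$ for all $u\in\R$. If $1\le q\le\infty$ and $0\le s<s(p,q)$, then there is $m\in H^\infty(S_\phi)$ such that $\|m\|_{s,q}<\infty$ and $m(A)$ is unbounded on $L^p$.
\end{thm}
\begin{remark}
For $d>1$, let $d$ copies of $A$ act on separate variables, and let the multiplier depend on one $\la_r$ only. This shows that no $s_r$ in Theorem \ref{thm:main} can be smaller than $s(p,q)$.
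\end{remark}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By duality we may take $p<2$, so that $\sin\phi=2/p-1$. The isometry $f\mapsto e^xf$ onto $L^2(\R,dx)$ turns $A$ into $1-\partial^2$. The function $1+z^2$ maps the strip $|\Ima z|\le\sin\phi$ into $\overline{S_\phi}\setminus\{0\}$. Let $m\in H^\infty(S_\phi)$ be continuous on the latter set. A shift of contour shows that the isometry $f\mapsto e^{2x/p}f$ onto $L^p(\R,dx)$ turns $m(A)$ into the Fourier multiplier with symbol $m(\Lambda(\xi))$, where
$$\Lambda(\xi)=1+(\xi+i\sin\phi)^2 .$$
The parabola $\Lambda$ touches the boundary of the sector at $\xi=\pm\cos\phi$. This proves the first assertion.

Put $\xi_0=\cos\phi$ and $z_0=\Lambda(\xi_0)=2e^{i\phi}\cos\phi$. Then
\begin{equation}\label{eq:tangent}
\log\big(\Lambda(\xi_0+\xi)/z_0\big)=\xi/\cos\phi+O(\xi^2),
\end{equation}
and the left hand side is analytic near $\xi=0$.

Let $R$ be a large constant, to be fixed below, and let $K=R^{3/2}$. Let $1\le\ell\le N$, with $\ell$ a power of $2$. Choose the Rudin--Shapiro signs $\epsilon_j$, for which $|\sum_{j=0}^{\ell-1}\epsilon_jy^j|\le\sqrt{2\ell}$ when $|y|\le1$. Define
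$$m(z)=(1+iN\zeta)^{-2}\,\ell^{-1/2}\sum_{j=0}^{\ell-1}\epsilon_je^{-ijKN\zeta},\qquad\zeta=\log(z/z_0).$$
On the closed sector $\Ima\zeta\le0$, so $|m|\le\sqrt2$. By Bernstein's inequality,
$$|\partial_\zeta^km|\le C_k(\ell N)^k\big(1+N^2(\Real\zeta)^2\big)^{-1}.$$
Interpolating between $k=0$ and $k=2$, we get
\begin{equation}\label{eq:upper}
\|m\|_{s,q}\le C(\ell N)^sN^{-1/q}.
\end{equation}

Choose $b$ with $\hat b\in C_c^\infty((-1,1))$ and $b(0)=1$. Apply the Fourier multiplier $m\circ\Lambda$ to $e^{i\xi_0x}b(x/(RN))$. The result is
\begin{equation}\label{eq:output}
e^{i\xi_0x}\,\ell^{-1/2}\sum_{j=0}^{\ell-1}\epsilon_j\,b_j\Big(\frac x{RN}-\frac{jR^{1/2}}{\cos\phi}\Big),
\end{equation}
where
$$\hat b_j(y)=\hat b(y)(1+iN\zeta)^{-2}e^{-ijKN(\zeta-\xi/\cos\phi)},\qquad\xi=\frac y{RN},$$
and $\zeta$ is the left hand side of \eqref{eq:tangent}. As functions of $y\in[-1,1]$, the expressions $N\zeta$ and $jKN(\zeta-\xi/\cos\phi)$ have $C^2$ norms $O(1/R)$ and $O(K/R^2)$, respectively. Here we used $j\le N$. Consequently,
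$$|b_j(y)-b(y)|\le CR^{-1/2}(1+y^2)^{-1}.$$
For a large fixed $R$, the sum in \eqref{eq:output} therefore has modulus at least $1/2$ on $\ell$ disjoint intervals of length $cRN$. Hence
\begin{equation}\label{eq:lower}
\|m(A)\|_{\pp}\ge c\,\ell^{1/p-1/2}=c\,\ell^\delta .
\end{equation}

Suppose that $m(A)$ is bounded on $L^p$ for every $m\in H^\infty(S_\phi)$ with $\|m\|_{s,q}<\infty$. The uniform boundedness principle gives $\|m(A)\|_{\pp}\le C(\|m\|_{H^\infty(S_\phi)}+\|m\|_{s,q})$. By \eqref{eq:upper} and \eqref{eq:lower},
$$\ell^\delta\le C\big(1+(\ell N)^sN^{-1/q}\big).$$
Taking $\ell=N\to\infty$ gives $s\ge(\delta+1/q)/2$. Letting first $N\to\infty$ and then $\ell\to\infty$ gives $s\ge1/q$. Thus $s\ge s(p,q)$.
\end{proof}

\section{Systems with prescribed growth of imaginary powers}\label{sec:mixed}
Particular operators may admit angles smaller than $\phi_p^*$, including the angle zero. Let $1<p<\infty$ and assume that
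\begin{equation}\label{eq:growth}
\|L_r^{iv}\|_{\pp}\le\mathcal C_r(1+|v|)^{\alpha_r}e^{\varphi_r|v|},\qquad\alpha_r\ge0,\quad0\le\varphi_r<\pi/2 .
\end{equation}
Set $S_0=\R_+$, and define $\|m\|_{s,2}$ by \eqref{eq:norm} with the angle $\varphi_r$ in the $r$-th variable. The following improves \cite[Theorems 3.1.1, 4.1.1, 6.1.1]{W1}. For $d=1$ it goes back to \cite{KW,HP}.

\begin{thm}\label{thm:mixed}
Assume \eqref{eq:growth}. Let $m$ be bounded and continuous on $S_{\varphi_1}\times\cdots\times S_{\varphi_d}$, and holomorphic in the variables for which $\varphi_r>0$. If $s_r>\alpha_r+1/2$ for all $r$, then
$$\|m(L)\|_{\pp}\le C\,\mathcal C_1\cdots\mathcal C_d\,\|m\|_{s,2},$$
where $C$ may also depend on the numbers $\alpha_r$ and $\varphi_r$.
\end{thm}
\begin{proof}
By duality assume $p\ge2$. For $t,\la\in\R_+^d$ put $h_t(\la)=\prod_rt_r\la_re^{-t_r\la_r/2}$, and let
$$\mathcal M_t(u)=\int_{\R_+^d}\la^{-iu}h_t(\la)m(\la)\,\frac{d\la}\la,\qquad w(u)=\prod_r(1+u_r^2)^{s_r/2}e^{\varphi_r|u_r|}.$$
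Let $u$ lie in a fixed orthant, and rotate the $r$-th ray of integration through the angle $-\varphi_r\sgn u_r$. Then $e^{\sum_r\varphi_r|u_r|}\mathcal M_t(u)$ becomes the Fourier transform, in $x=\log\la$, of a boundary function of $h_tm$. On the boundary, $h_t$ and its derivatives in $x$ are $O(\prod_re^{-|x_r+\log t_r|})$. Plancherel's formula and the partition $\sum_{a\in\Z^d}\eta_a=1$ give
$$\sup_t\|w\mathcal M_t\|_{L^2(\R^d)}\le C\|m\|_{s,2}.$$
In particular $\mathcal M_t$ is integrable, and Mellin inversion yields, as in \cite{Me,W1},
$$h_t(L)^2m(L)f=(2\pi)^{-d}\int\mathcal M_t(u)\,h_t(L)L^{iu}f\,du .$$
Apply Schwarz's inequality in $u$, and only then integrate in $t$. We get
$$g_2(m(L)f)^2\le C\sup_t\|w\mathcal M_t\|_{L^2}^2\int g_1(L^{iu}f)^2\,w(u)^{-2}\,du .$$
By (B) and Minkowski's inequality in $L^{p/2}$,
\begin{equation}\label{eq:crit}
\|m(L)\|_{\pp}\le C\sup_t\|w\mathcal M_t\|_{L^2}\Big(\int\|L^{iu}\|_{\pp}^2\,w(u)^{-2}\,du\Big)^{1/2}.
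\end{equation}
By \eqref{eq:growth}, the last factor is at most $C\,\mathcal C_1\cdots\mathcal C_d$.
\end{proof}
\begin{remark}
Inequality \eqref{eq:crit} holds for any positive weight $w$, whenever Mellin inversion applies. The choice $w^2=\|L^{iu}\|_{\pp}/\sup_t|\mathcal M_t|$ gives back the criterion of \cite[Theorem 2.1]{W1}. The gain comes from taking the supremum over $t$ outside the integral.
\end{remark}

\end{document}
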